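\documentclass[pra,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hs}{\mathcal{H}_0}

\begin{document}

\title{Design of arbitrary-order dynamical decoupling sequences with polynomial amplitude and bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed-form method is presented for building dynamical decoupling (DD) sequences and protected gates of any order $N$ from pulses of bounded amplitude. For a qubit coupled to an arbitrary bounded quantum bath, the duration is $O(N^8)$ pulse widths, whereas concatenated dynamically corrected gates need more than $17^N$. Storage under pure dephasing takes $O(N^4)$, and $\Omega(N^2)$ is necessary. The key is an identity by which two sequences of finite pulses differ by one instantaneous pulse. In storage, flip angle and phase orthogonality errors can be removed to the same order at polynomial cost. For waveforms with polynomially many harmonics, the best attainable error lies between two stretched exponentials of the amplitude.
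\end{abstract}

\maketitle

\section{Introduction}
Dynamical decoupling (DD)~\cite{VKL} protects qubits from an unknown environment by driving them. With instantaneous pulses, high orders of protection are cheap. Uhrig DD (UDD)~\cite{Uhrig,YangLiu} and its quadratic and nested versions~\cite{West,WangLiu,Jiang} reach order $N$ with polynomially many pulses, and still fewer suffice at weak coupling~\cite{KM1}. Real controls, however, have finite amplitude and bandwidth. Tabuchi and Kitagawa~\cite{TK} synthesized waveforms under both limits by numerically minimizing the first two average Hamiltonians, which corresponds to $N=2$. They included pulse errors, and they observed a trade-off between performance and resources. Eulerian sequences~\cite{VK} and recent continuous or numerical designs~\cite{YangLi,ChenCory} also treat low orders. UDD can be adapted to pulses of sine-distributed widths, but the pulses must then be corrected to high order themselves~\cite{RUDD}. To our knowledge, the only bounded-amplitude construction of arbitrary order for a general bath is the concatenated dynamically corrected gate (CDCG) of Khodjasteh, Lidar, and Viola~\cite{KLV}, which remains in use~\cite{KM2}. For one qubit, its duration grows by a factor between 17 and 20 with each order.

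In this paper, we reduce this exponential cost to a polynomial one and prove bounds on both sides of the trade-off. We combine the balance pairs of refs.~\cite{KV,KLV} with a variant of the polygon cancellation that Murota, Dai, and Koczor introduced for product formulas~\cite{Murota}. Their formulas use backward evolution, which a bath does not allow. Here we cut the polygon into two forward evolutions and place a pulse of zero width at the cut. Section~\ref{sec:basic} gives the general construction. Section~\ref{sec:dephase} gives a shorter sequence for dephasing and treats pulse errors. Section~\ref{sec:multi} considers general baths and several qubits, and Sec.~\ref{sec:resource} bounds the performance in terms of amplitude and bandwidth. The appendices contain the remaining derivations. All results are analytical.

\section{Basic Concept\label{sec:basic}}
Let $\Hs$ be an unknown, time-independent Hamiltonian of the system and its bath, with operator norm $J=\|\Hs\|<\infty$ ($\hbar=1$). A \textit{waveform} $w$ is a control $V(t)=\sum_\alpha v_\alpha(t)\Theta_\alpha$ on $0\le t\le T$, where the $v_\alpha$ are real and the Hermitian $\Theta_\alpha$ act on the system. Its amplitude is $A=\sup_t\|V(t)\|$, and its propagator is
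\begin{equation}
U_w(\lambda)=\mathcal{T}\exp\Bigl(-i\int_0^T[V(t)+\lambda\Hs]\,dt\Bigr).
\end{equation}
The physical value is $\lambda=1$. We call $U_w(0)$ the \textit{gate} of $w$.

Fix an odd integer $M\ge3$ and put $N=M-1$. We write $X\equiv Y$ when two power series agree through $\lambda^N$. This relation is preserved by products, inverses, and rescaling of $\lambda$. A waveform implements $Q$ \textit{to order $N$} if $U_w\equiv Q\otimes B(\lambda)$, with $B$ acting on the bath. Equivalently, its gate is $Q$ up to a phase, and its first $N$ average Hamiltonians act on the bath alone. DD is the case $Q=1$. The Dyson expansion gives $\|\partial_\lambda^MU_w\|\le(JT)^M$ for real $\lambda$. By Taylor's theorem, order $N$ therefore implies
\begin{equation}
\eta:=\inf_B\|U_w(1)-Q\otimes B\|\le\frac{(JT)^M}{M!},
\label{eq:eta}
\end{equation}
where $B$ ranges over bounded bath operators.

We use two operations on waveforms. The \textit{stretch} $w[r]$ is $V(t/r)/r$ on $[0,rT]$, and the \textit{reverse} $\bar w$ is $-V(T-t)$. A change of variable gives
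\begin{equation}
U_{w[r]}(\lambda)=U_w(r\lambda),\qquad U_{\bar w}(\lambda)=U_w(-\lambda)^{-1}.
\label{eq:rules}
\end{equation}
We always take $r\ge1$, so the amplitude never increases. Lists of waveforms are read from left to right in time. In operator products, later factors stand on the left.

\begin{theorem}\label{th:main}
Let $P_1,\dots,P_m$ be Hermitian unitaries on the system, any two of which commute or anticommute, and let $Q$ be a unitary on the system. Suppose that each of these is, up to a phase, the gate of a primitive waveform of duration at most $\tau$. Put $d=\lceil\log_2(m+2)\rceil$. There is a waveform $w$, independent of $\Hs$, such that $U_wQ^{-1}$ commutes with every $P_i$ through order $\lambda^N$. It consists of at most $2\cdot3^dM^{m+d}$ stretched or reversed primitives, and
\begin{equation}
T\le2\cdot3^dM^{2(m+d)}\tau.
\label{eq:T}
\end{equation}
\end{theorem}

The primitives may have any shape and need no protection. The construction starts from the following identity, derived in Appendix~\ref{app:polygon}.

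\begin{lemma}\label{lem:circle}
Let $e$ be any waveform, $h=2\pi/M$, and $\xi$ real. Then
\begin{equation}
\prod_{k=0}^{M-1}U_{\bar e}\bigl(\lambda\sin(kh+\xi)\bigr)\,U_e(\lambda\sin kh)\equiv1.
\label{eq:circle}
\end{equation}
\end{lemma}

The first factor of Eq.~(\ref{eq:circle}) is $U_e(0)$, the gate of $e$ applied in zero time. The factors with positive sines form a physical sequence, and those with negative sines form the inverse of another. For integers $0<j<3M/2$, put
\begin{equation}
r_j=\frac{\sin(2\pi j/3M)}{\sin(\pi/3M)}.
\end{equation}
Since $3M$ is odd and $\sin(\pi/3M)\ge1/M$, we have $1\le r_j\le M$. With indices in this range, define
\begin{equation}
\begin{split}
u_+&=\bar e[r_1],\ e[r_3],\ \bar e[r_4],\ e[r_6],\ \bar e[r_7],\ \dots,\\
u_-&=e[r_2],\ \bar e[r_3],\ e[r_5],\ \bar e[r_6],\ \dots.
\end{split}
\label{eq:upm}
\end{equation}
These have $M$ and $M-1$ entries, respectively, and $u_-$ has gate $1$.

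\begin{lemma}\label{lem:virtual}
If $e$ has gate $G$, then $U_{u_-}\equiv U_{u_+}G$.
\end{lemma}
\begin{proof}
Take $\xi=h/3$ in Eq.~(\ref{eq:circle}) and replace $\lambda$ by $\lambda/\sin(\pi/3M)$. The factors sit at the angles $2\pi j/3M$, $0\le j<3M$, with $U_e$ at $j=0\bmod3$ and $U_{\bar e}$ at $j=1\bmod3$. The factor $j=0$ is $G$, and those with $0<j<3M/2$ multiply to $U_{u_+}$. For the rest, write $j=3M-j'$. By Eq.~(\ref{eq:rules}), the factor is $U_e(r_{j'}\lambda)^{-1}$ if $j'=2\bmod3$ and $U_{\bar e}(r_{j'}\lambda)^{-1}$ if $j'=0\bmod3$. These multiply to $U_{u_-}^{-1}$, so $U_{u_-}^{-1}U_{u_+}G\equiv1$.
\end{proof}

Playing $u_-$ in place of $u_+$ thus inserts an instantaneous pulse $G$. This is consistent with the no-go theorem for finite $\pi$ pulses~\cite{Pasini}, which concerns an instantaneous pulse surrounded by \textit{free} evolution.

We need a choice of several pulses at the same position. Extending the notion of a balance pair~\cite{KV,KLV}, we call waveforms $w_i$ with gates $G_i$ \textit{balanced} if $U_{w_i}G_i^{-1}\equiv U_{w_j}G_j^{-1}$ for all $i,j$.

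\begin{lemma}\label{lem:balance}
For any $2^d$ primitives of duration at most $\tau$, there are balanced waveforms with the same gates. Each contains at most $(3M)^d$ primitives and lasts at most $(3M^2)^d\tau$.
\end{lemma}
\begin{proof}
The case $d=0$ is trivial. For the inductive step, take two balanced lists $w_i$ and $w_i'$ of size $2^d$, with gates $G_i$ and $G_i'$. Let $e$ be $w_1$ followed by the reverse of $w_1'$. Its gate is $G=G_1'^{-1}G_1$. Then $u_-$ begins with $w_1[r_2]$, and $u_+$ begins with $w_1'[r_1]$. Replace only these initial blocks by $w_i[r_2]$ and $w_i'[r_1]$, respectively. By balance, the new propagators agree through $\lambda^N$ with
\begin{equation*}
U_{u_-}G_1^{-1}G_i\quad\text{and}\quad U_{u_+}G_1'^{-1}G_i'\equiv U_{u_-}G_1^{-1}G_i',
\end{equation*}
where the last step is Lemma~\ref{lem:virtual}. Append the primitive for $G_1$ to each waveform. The resulting $2^{d+1}$ waveforms have gates $G_i$ and $G_i'$ and are balanced. Each has at most $2M(3M)^d+1\le(3M)^{d+1}$ primitives and lasts at most $2M^2(3M^2)^d\tau+\tau\le(3M^2)^{d+1}\tau$.
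\end{proof}

The last ingredient is the known theorem on nested UDD~\cite{YangLiu,WangLiu,Jiang}. Appendix~\ref{app:polygon} proves the form that we use. Call a series $S$ \textit{time-symmetric} if $S(0)=1$ and $S(-\lambda)=S(\lambda)^{-1}$. For $k=1,\dots,M$, put
\begin{equation}
s_k=\frac{\sin[(2k-1)\pi/2M]}{\sin(\pi/2M)}.
\end{equation}
Then $s_k\ge1$ and $\sum_ks_k=\sin^{-2}(\pi/2M)\le M^2$.

\begin{lemma}\label{lem:udd}
Let $S$ be time-symmetric and $P^2=1$. Then
\begin{equation}
S'(\lambda)=S(s_M\lambda)\,P\cdots P\,S(s_2\lambda)\,P\,S(s_1\lambda)
\label{eq:udd}
\end{equation}
is time-symmetric, and $PS'\equiv S'P$. If $P'S\equiv SP'$ and $P'P=\pm PP'$, then also $P'S'\equiv S'P'$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{lem:balance} to the gates $1,P_1,\dots,P_m,Q$. Use the empty waveform as the primitive for $1$, and pad the list by repetition. Call the results $w_G$. We omit the phases of the gates, which only change the global phase. Put $W=U_{w_1}$, where $w_1$ is the member with gate $1$. The series
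\begin{equation}
S_0(\lambda)=W(-\lambda)^{-1}W(\lambda)
\end{equation}
is time-symmetric. By balance, $w_G[r]$ followed by $\bar w_1[r]$ has propagator $\equiv S_0(r\lambda)G$.

Obtain $S_i$ from $S_{i-1}$ by Eq.~(\ref{eq:udd}) with $P=P_i$. By Lemma~\ref{lem:udd}, $S_m$ commutes with every $P_i$ through $\lambda^N$. The series $S_mQ$ is a product of $M^m$ factors $S_0(r\lambda)G$, with $G$ in the list, $r\ge1$, and $\sum r\le M^{2m}$. Realize each factor as above. This gives $U_w\equiv S_mQ$ and the stated counts.
\end{proof}

\section{Dephasing Problem\label{sec:dephase}}
Consider one qubit with $V=v_x\sigma_x+v_y\sigma_y$ and
\begin{equation}
\Hs=1\otimes B_0+\sigma_z\otimes B_z.
\label{eq:deph}
\end{equation}
The bath operators need not commute. This includes the bath of two-level systems in ref.~\cite{TK}, with arbitrary internal dynamics. Conjugation by $\sigma_z$ now simply changes the sign of the control, which allows a much shorter sequence.

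\begin{theorem}\label{th:deph}
Apply $M$ blocks $k=1,\dots,M$, each consisting of $\pi$ pulses $j=1,\dots,M-1$ about the $x$ axis, with no delays. Let all pulses be stretches of one envelope that is symmetric about its midpoint. Give pulse $(k,j)$ the sign $(-1)^{j+k}$ and the width
\begin{equation}
\tau_{kj}=\tau\,s_k\,\frac{\sin(\pi j/M)}{\sin(\pi/M)}\ge\tau.
\end{equation}
This sequence is DD of order $N$ for every Hamiltonian~(\ref{eq:deph}), and
\begin{equation}
T=\frac{\tau}{2\sin^4(\pi/2M)}\le\frac{M^4\tau}{2}.
\label{eq:Tdeph}
\end{equation}
\end{theorem}
\begin{proof}
Let $e$ be the positive pulse of width $\tau$. Its gate is $-i\sigma_x$, and $\bar e$ is the negative pulse. Let $S$ be the propagator of the first block. The same block with opposite signs has propagator $\sigma_zS\sigma_z$.

Take $\xi=h/2$ in Eq.~(\ref{eq:circle}). There are now factors of zero width at both angles $0$ and $\pi$, namely $-i\sigma_x$ and its inverse. Splitting the product as in Lemma~\ref{lem:virtual} gives
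\begin{equation}
S^{-1}\sigma_x(\sigma_zS\sigma_z)\sigma_x\equiv1.
\end{equation}
Hence $\sigma_yS\equiv S\sigma_y$. Since $M$ is odd, the block has gate $1$ and equals its own reverse, so $S$ is time-symmetric. The propagator of the whole sequence is exactly Eq.~(\ref{eq:udd}) with $P=\sigma_z$. By Lemma~\ref{lem:udd}, its coefficients through $\lambda^N$ commute with $\sigma_y$ and $\sigma_z$, so they act on the bath alone. Finally, $\sum_j\sin(\pi j/M)=\cot(\pi/2M)$ gives Eq.~(\ref{eq:Tdeph}).
\end{proof}

Rectangular pulses are allowed. Table~\ref{tab:deph} lists the lowest orders.

\begin{table}
\caption{\label{tab:deph}Size of the sequence in Theorem~\ref{th:deph}, from Eq.~(\ref{eq:Tdeph}).}
\begin{tabular}{c|cccc}
order $N$ & 2 & 4 & 6 & 8\\ \hline
pulses & 6 & 20 & 42 & 72\\
$T/\tau$ (rounded) & 8 & 55 & 204 & 550
\end{tabular}
\end{table}

Next, suppose that the instruments add the error
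\begin{equation}
\mathcal{H}_E(t)=\sum_{\alpha=x,y}\ \sum_{\beta=x,y,z}\varepsilon_{\alpha\beta}\,v_\alpha(t)\,\sigma_\beta,
\label{eq:HE}
\end{equation}
with unknown real constants $|\varepsilon_{\alpha\beta}|\le\varepsilon$. This contains the four flip angle and phase orthogonality errors of ref.~\cite{TK}. They can be suppressed together with decoherence, even if $\Hs$ is not of the form~(\ref{eq:deph}).

\begin{theorem}\label{th:robust}
There are absolute constants $C,\kappa,\varepsilon_0>0$ with the following property. For every $M$ and $A$, there is a DD waveform of amplitude at most $A$ and duration at most $T_*=CM^{8+\kappa}/A$ such that
\begin{equation}
\eta\le3\,\frac{(JT_*)^M}{M!}+CM^2\Bigl(\frac{\varepsilon}{\varepsilon_0}\Bigr)^M
\label{eq:robust}
\end{equation}
for every bounded qubit-bath Hamiltonian and every error~(\ref{eq:HE}) with $\varepsilon<\varepsilon_0$.
\end{theorem}

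The proof, in Appendix~\ref{app:robust}, uses composite pulses as the primitives of Theorem~\ref{th:main}. The exponent $\kappa$ that it gives is large and has not been optimized.

\section{General and Multiqubit Coupling\label{sec:multi}}
For one qubit with arbitrary coupling to its bath, take $P_1=\sigma_x$ and $P_2=\sigma_y$ in Theorem~\ref{th:main}. An operator that commutes with both acts on the bath alone. Since $m=d=2$, any gate $Q$ is implemented to order $N$ by at most $18M^4$ primitives, with
\begin{equation}
T\le18\,(N+1)^8\,\tau.
\label{eq:one}
\end{equation}
The CDCG of the same order lasts longer than $17^N\tau$~\cite{KLV}, which exceeds this bound from $N=8$ on. Unlike ref.~\cite{KLV}, we use sign-reversed controls. For a resonant drive, these are $180^\circ$ phase shifts.

Shorter sequences also lower the error attainable at a given amplitude. By the Euler decomposition, we may take $\tau\le3\pi/2A$. Equations~(\ref{eq:eta}) and~(\ref{eq:one}) then give $\eta\le(27\pi eM^7J/A)^M$. Choose the largest odd $M$ for which the base is at most $1/e$. For large $A/J$, this gives
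\begin{equation}
\eta\le\exp\bigl[-c\,(A/J)^{1/7}\bigr]
\end{equation}
with an absolute constant $c>0$. The CDCG bound at its best concatenation level is $\exp[-\Theta(\ln^2(A/J))]$~\cite{KLV}.

For $n$ individually driven qubits, take the $2n$ operators $\sigma_{x,k}$ and $\sigma_{y,k}$ as the $P_i$. Any gate that the controls generate is then implemented to order $N$ with
\begin{equation}
T=O\bigl(N^{4n+2\lceil\log_2(2n+2)\rceil}\bigr)\,\tau
\end{equation}
at fixed $n$. This removes arbitrary qubit-qubit and qubit-bath couplings. Individual addressing is needed here. Collective $x$ and $y$ rotations by $\pi$ leave the dipolar Hamiltonian invariant, so our construction does not extend the collectively driven example of ref.~\cite{TK} to higher orders.

\section{Performance versus resources\label{sec:resource}}
We now fix the storage time $T$ of one qubit and measure the amplitude by $R=AT$. As in ref.~\cite{TK}, bandwidth is limited by allowing only $p$ harmonics,
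\begin{equation}
v_\alpha(t)=\sum_{l=1}^pv_{\alpha,l}\sin(2\pi lt/T),\qquad\alpha=x,y.
\label{eq:sine}
\end{equation}
For each such waveform, take the supremum of $\eta$ over all baths and all $\Hs$ with $JT\le1$. Let $\eta_*(R,p)$ be the infimum of this quantity over waveforms of amplitude at most $R/T$.

\begin{theorem}\label{th:resource}
(a) Any waveform, band-limited or not, that has order $N$ for all Hamiltonians~(\ref{eq:deph}) satisfies
\begin{equation}
R\ge\frac{(N+1)^2}{2\pi^2}.
\end{equation}
(b) Let $\nu=8$. There are constants $c,C>0$ such that, for all sufficiently large $R$ and all $p\ge R^{1+1/\nu}\ln R$,
\begin{equation}
e^{-CR^{1/2}\ln R}\le\eta_*(R,p)\le e^{-cR^{1/\nu}\ln R}.
\label{eq:tradeoff}
\end{equation}
The lower bound holds for every $p$. If $\Hs$ is restricted to the form~(\ref{eq:deph}), the same statements hold with $\nu=4$.
\end{theorem}

The proof is in Appendix~\ref{app:resource}. A related limit for instantaneous pulses with a minimum spacing was obtained in ref.~\cite{KEV}.

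The numerical minima of ref.~\cite{TK} suggested that resources bound performance, but those minima could have been local. For a qubit with a dynamical bath, the lower bound in Eq.~(\ref{eq:tradeoff}) applies to every waveform, so no amount of bandwidth can make up for a lack of amplitude. With polynomial bandwidth, the two bounds together give $\ln\ln(1/\eta_*)=\Theta(\ln R)$.

\section{Conclusion}
We constructed DD sequences and protected gates of arbitrary order whose duration at fixed amplitude is polynomial in the order. The construction replaces each instantaneous pulse of nested UDD by a choice among balanced finite waveforms. For storage, linear pulse errors and a strict bandwidth limit can each be handled at polynomial cost. The optimal exponent remains open. It lies between 2 and 4 for storage under dephasing, and between 2 and 8 for a general bath. We also do not know whether collective control alone can suspend dipolar evolution at polynomial cost.

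\appendix
\section{Derivation of the product identities\label{app:polygon}}
The next lemma is a variant of the polygon cancellation of ref.~\cite{Murota}. As there, we rotate a polygon of sampling angles to a position at which the factors cancel in pairs.

\begin{lemma}\label{lem:polygon}
Let $F(\theta)=1+\sum_{k\ge1}\lambda^kF_k(\theta)$, where $F_k$ is an operator-valued trigonometric polynomial of degree at most $k$. Put $h=2\pi/M$ and $\Pi(\theta)=\prod_{k=0}^{M-1}F(\theta+kh)$. If $\Pi(\theta_0)=1$ for some $\theta_0$, then $\Pi(\theta)\equiv1$ for all $\theta$.
\end{lemma}
\begin{proof}
Let $1\le k<M$, and suppose that the coefficients $\Pi_1,\dots,\Pi_{k-1}$ of $\Pi$ vanish identically. Comparing coefficients of $\lambda^k$ in
\begin{equation*}
\Pi(\theta+h)F(\theta)=F(\theta)\Pi(\theta)
\end{equation*}
gives $\Pi_k(\theta+h)=\Pi_k(\theta)$. Now $\Pi_k$ is a trigonometric polynomial of degree at most $k<M$, so having period $2\pi/M$ makes it constant. It vanishes at $\theta_0$, hence everywhere. Induction on $k$ completes the proof.
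\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:circle}]
Take $F(\theta)=U_{\bar e}(\lambda\sin(\theta+\xi))U_e(\lambda\sin\theta)$, which has the required form, and $\theta_0=-\xi/2$. By Eq.~(\ref{eq:rules}),
\begin{multline*}
F(\theta_0+kh)=U_e\bigl(\lambda\sin(-kh-\xi/2)\bigr)^{-1}\\
\times U_e\bigl(\lambda\sin(kh-\xi/2)\bigr).
\end{multline*}
The factor $k=0$ is $1$, and the factors $k$ and $M-k$ are mutually inverse. They cancel from the middle outward, so $\Pi(\theta_0)=1$. Equation~(\ref{eq:circle}) is $\Pi(0)\equiv1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:udd}]
Take
\begin{equation*}
F(\theta)=P\,S\bigl(\lambda\sin(\theta+h/2)\bigr)\,P\,S(\lambda\sin\theta).
\end{equation*}
Write $X_j=S(\lambda\sin(\pi j/M))$, so that $X_0=X_M=1$ and $X_{2M-j}=X_j^{-1}$. With $Y=PX_{M-1}P\cdots PX_1P$, we find $\Pi(0)=Y^{-1}Y=1$. At $\theta=h/4$, after $\lambda$ is replaced by $\lambda/\sin(\pi/2M)$, the product is $PS'^{-1}PS'$. Lemma~\ref{lem:polygon} gives $PS'\equiv S'P$. The other claims hold because $s_k=s_{M+1-k}$ and because $P$ occurs an even number of times in Eq.~(\ref{eq:udd}).
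\end{proof}

\section{Derivation of the bound with pulse errors\label{app:robust}}
We first build composite pulses by iterating a map with a superattracting fixed point. This idea is due to Tycko, Pines, and Guckenheimer~\cite{TPG}. Polynomial-length corrections of amplitude errors appear in refs.~\cite{BHC,Jones}. Here the rotation axes are also faulty.

Regard gates as rotations $\mathcal{R}(\mathbf{n},\vartheta)\in SO(3)$. Let $a=\mathcal{R}(\mathbf{x},\pi/4)$ and $b=\mathcal{R}(\mathbf{y},\pi/4)$ generate the group $\Gamma$. Any pair near $(a,b)$ is conjugate to a pair
\begin{equation*}
\tilde a=\mathcal{R}(\mathbf{x},\pi/4+\delta_1),\qquad\tilde b=\mathcal{R}(\mathbf{y}',\pi/4+\delta_2),
\end{equation*}
where $\mathbf{y}'=\mathcal{R}(\mathbf{z},\delta_3)\mathbf{y}$. The $\delta_i$ are smooth functions of the original pair and vanish at $(a,b)$. Call $\delta=\max_i|\delta_i|$ the \textit{defect}. We construct two fixed words in $\tilde a^{\pm1},\tilde b^{\pm1}$ that form a pair of defect $O(\delta^2)$.

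Up to $O(\delta^2)$,
\begin{equation}
\begin{gathered}
\tilde a^8=\mathcal{R}(\mathbf{x},8\delta_1),\qquad\tilde b^8=\mathcal{R}(\mathbf{y},8\delta_2),\\
(\tilde a^4\tilde b^4)^2=\mathcal{R}(\mathbf{z},-4\delta_3).
\end{gathered}
\label{eq:rel}
\end{equation}
For the last relation, note that the unit quaternion of $\tilde a^4\tilde b^4$ has scalar part $\delta_3+O(\delta^2)$ and vector part $\mathbf{z}+O(\delta)$.

To take roots of these small rotations, consider the real numbers $\mu$ for which
\begin{equation}
\mu\mathbf{x}=\sum_in_ig_i\mathbf{x}
\label{eq:ring}
\end{equation}
with finitely many $g_i\in\Gamma$ and integers $n_i$. They form a ring, as one sees by adding such expressions or substituting one into another. Since $(1+a^4)g\mathbf{x}=2g_{xx}\mathbf{x}$, the ring contains $2g_{xx}$ for every $g\in\Gamma$. For $g=bab$, this number is $1-1/\sqrt2$. The ring therefore contains $1/\sqrt2$, and hence $1/4$ and $1/8$. The same holds for $\mathbf{y}$ and $\mathbf{z}$, which lie in the $\Gamma$-orbit of $\mathbf{x}$.

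Let $\tilde g_i=g_i+O(\delta)$ be the word for $g_i$ evaluated on $(\tilde a,\tilde b)$. Suppose $r=\mathcal{R}(\mathbf{x},\vartheta)+O(\delta^2)$ with $\vartheta=O(\delta)$. Small rotation vectors add to first order, so Eq.~(\ref{eq:ring}) gives
\begin{equation*}
\prod_i\tilde g_i\,r^{n_i}\tilde g_i^{-1}=\mathcal{R}(\mathbf{x},\mu\vartheta)+O(\delta^2),
\end{equation*}
and likewise for the other axes. From Eq.~(\ref{eq:rel}) we thus obtain fixed words $r_x,r_y,r_z$ that equal $\mathcal{R}(\mathbf{x},\delta_1)$, $\mathcal{R}(\mathbf{y},\delta_2)$, and $\mathcal{R}(\mathbf{z},-\delta_3)$ up to $O(\delta^2)$. The required words are
\begin{equation}
r_x^{-1}\tilde a=a+O(\delta^2),\qquad r_zr_y^{-1}\tilde b\,r_z^{-1}=b+O(\delta^2).
\end{equation}

Let $L$ bound their lengths. Evaluation of words commutes with conjugation. Hence, for a large enough constant $K$, this substitution turns any pair of defect $\delta<1/K$ into one of defect at most $K\delta^2$. The faulty $\pi/4$ pulses have defect at most $K'\varepsilon$, and their reverses supply the exact inverses. Put $\varepsilon_0=1/(KK')$ and iterate $k=\lceil\log_2M\rceil$ times. The defect is then at most $K^{-1}(\varepsilon/\varepsilon_0)^M$.

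The fourth powers of the two resulting words have gates $\tilde P_1,\tilde P_2$. Up to phases, these lie within $O((\varepsilon/\varepsilon_0)^M)$ of anticommuting Pauli operators $P_1,P_2$ in some rotated frame. Each contains at most $4L^k$ pulses and so lasts $\tau=O(M^\kappa/A)$, with $\kappa=\log_2L$.

Use these composite pulses as primitives in Theorem~\ref{th:main}, with $Q=1$, and let $T_*=18M^8\tau$. Because $\mathcal{H}_E$ is linear in the controls, Eq.~(\ref{eq:rules}) remains exact when $\mathcal{H}_E$ is included in $V$. Lemmas~\ref{lem:circle}--\ref{lem:balance} use only that equation, and their waveforms do not depend on the values of the gates. Thus $U_w\equiv\tilde S_2$, where $\tilde S_2$ is the nested product with instantaneous pulses $\tilde P_i$. Both are evolutions over a time at most $T_*$, so at $\lambda=1$ they differ by at most $2(JT_*)^M/M!$. Replacing the $M^2-1$ pulses $\tilde P_i$ by $P_i$, with their phases, costs $O(M^2(\varepsilon/\varepsilon_0)^M)$. The resulting product has order $N$ by Lemma~\ref{lem:udd}, so it obeys Eq.~(\ref{eq:eta}). The three contributions add up to Eq.~(\ref{eq:robust}).

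\section{Derivation of the resource bounds\label{app:resource}}
We set $T=1$ throughout.

\textit{Upper bound in Theorem~\ref{th:resource}(b).} Put $k=\lfloor R^{1/\nu}\ln R\rfloor$. Let $f$ be the convolution of one normalized box of width $1/2$ with $k$ normalized boxes of width $1/2k$. It is a symmetric envelope on $[0,1]$ of unit area, with $0\le f\le2$ and Fourier transform $|\hat f(\omega)|\le(4k/|\omega|)^k$.

Let $M$ be the largest odd integer with $36M^\nu\le R/2\pi$. Build the DD sequence of Eq.~(\ref{eq:one}), or of Theorem~\ref{th:deph} if $\nu=4$, from $\pi$ pulses of shape $f$. Append its reverse, which preserves the order by Eq.~(\ref{eq:rules}). Choose the primitive width $\tau$ so that the total duration is $1$. Then $\tau\ge2\pi/R$. There are therefore at most $R/2\pi$ pulses, each of area $\pi/2$, and the amplitude is at most $\pi/\tau\le R/2$. By Eq.~(\ref{eq:eta}), $\eta\le1/M!$.

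Since $V(1-t)=-V(t)$, the Fourier series of $V$ contains only sines. Summing over the pulses gives
\begin{equation*}
|v_{x,l}|+|v_{y,l}|\le\frac R2\Bigl(\frac{kR}{\pi^2l}\Bigr)^k.
\end{equation*}
Truncate the series at $p_0=\lceil kR\rceil\le p$. For $k\ge2$, this changes $V(t)$ by at most $\Delta=Rp_0\pi^{-2k}/2$ in norm at every time. It therefore changes the propagator by at most $\Delta$. For large $R$, the amplitude stays below $R$, and $1/M!+\Delta\le\exp(-cR^{1/\nu}\ln R)$.

\textit{Lower bounds.} Take one bath spin with Pauli operators $\sigma'_\alpha$ and
\begin{equation*}
\Hs=\mu\,\sigma_z\otimes\sigma_x'+(\omega/2)\,1\otimes\sigma_z'.
\end{equation*}
Let $G(t)$ be the propagator of the control alone. The system-modulation element $c_{zz}(t)=\frac12\mathrm{Tr}[\sigma_zG(t)^\dagger\sigma_zG(t)]$ has $c_{zz}(0)=1$ and $|\dot c_{zz}|\le2R$, so
\begin{equation}
c_{zz}(t)\ge1-2Rt.
\label{eq:lip}
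\end{equation}
Write $\hat c(\omega)=\int_0^1c_{zz}(t)e^{i\omega t}dt$ and $U_I=e^{i\lambda\omega\sigma_z'/2}G(1)^\dagger U_w$. The Dyson expansion in $\mu$ gives
\begin{equation}
\tfrac12\mathrm{Tr}_S[\sigma_zU_I]=-i\lambda\mu\bigl[\hat c(\lambda\omega)|0\rangle\langle1|+\text{h.c.}\bigr]+D,
\label{eq:dyson}
\end{equation}
with $\|D\|\le\lambda^2\mu^2/2$. Here $\mathrm{Tr}_S$ is the trace over the qubit. The map $X\mapsto\frac12\mathrm{Tr}_S[\sigma_zX]$ is a contraction and annihilates every $1\otimes B$.

We use a classical extremal polynomial~\cite{Szego}. Let $L_\ell$ be the Legendre polynomial of degree $\ell$ shifted to $[0,1]$. Its smallest zero is $x_1=\sin^2(\theta_1/2)$, where $\theta_1\le2\pi/(2\ell+1)$ by Bruns' inequality (Theorem 6.21.2 of ref.~\cite{Szego}). Let $\rho(x)\propto[L_\ell(x)/(x-x_1)]^2$ have unit integral on $[0,1]$. It is nonnegative and has degree $2\ell-2$. By orthogonality,
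\begin{equation}
\int_0^1x\rho(x)\,dx=x_1\le\frac{\pi^2}{(2\ell+1)^2}.
\label{eq:node}
\end{equation}

For part (a), the left side of Eq.~(\ref{eq:dyson}) vanishes through $\lambda^N$ for all $\mu$ and $\omega$. Its term linear in $\mu$ shows that $c_{zz}$ is orthogonal to all polynomials of degree below $N$. Taking $\ell=\lceil N/2\rceil$ gives $0=\int_0^1\rho\,c_{zz}\,dt\ge1-2Rx_1$. With Eq.~(\ref{eq:node}), this proves (a).

For part (b), the second half of a waveform~(\ref{eq:sine}) is the reverse of the first, so $G(1)=1$. Take $|\omega|\le1$ and $\mu=|\hat c(\omega)|/2$, so that $J\le1$. Equation~(\ref{eq:dyson}) at $\lambda=1$ gives
\begin{equation}
\eta\ge\tfrac38|\hat c(\omega)|^2.
\label{eq:low}
\end{equation}
Put $\ell=\lceil\pi\sqrt R\,\rceil$, $q=2\ell-1$, and $x(t)=\sin(t/q)/\sin(1/q)$. By concavity, $x(t)\ge t$ on $[0,1]$. For the nonnegative function $\phi(t)=\rho(x(t))\dot x(t)$, Eqs.~(\ref{eq:lip}) and~(\ref{eq:node}) yield
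\begin{equation}
\int_0^1\phi\,c_{zz}\,dt\ge1-2Rx_1\ge\tfrac12.
\label{eq:test}
\end{equation}

Moreover, $\phi(t)=\sum_{|j|\le q}\phi_je^{ijt/q}$. To bound $\sum_j|\phi_j|$, expand $\rho$ in the $L_j$. Since $\rho$ is a probability density and $|L_j|\le1$ on $[0,1]$, the coefficient of $L_j$ has modulus at most $2j+1$. The monomial coefficients of $L_j$ have absolute sum $\sum_i\binom ji\binom{j+i}{i}\le8^j$. The Fourier coefficients of $x$ and $\dot x$ have absolute sums at most $\pi q/2$ and $\pi/2$, and such sums are submultiplicative. Hence $\sum_j|\phi_j|\le(C'\ell)^{2\ell}$ for an absolute constant $C'$. By Eq.~(\ref{eq:test}), some $\omega=j/q$ has $|\hat c(\omega)|\ge\frac12(C'\ell)^{-2\ell}$. Inserting this in Eq.~(\ref{eq:low}) proves the lower bound in Eq.~(\ref{eq:tradeoff}).

\end{document}
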